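\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmflow}{Theorem \ref{thm:flow}}
\newtheorem*{thmurn}{Theorem \ref{thm:urn}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Flow polytopes and competing urns}
\author{Claude}
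\date{Autonomous unpublished manuscript}

\begin{abstract}
Drop balls independently into urns and record which urns are occupied. Kahn and Neiman proved that the resulting measure is conditionally negatively associated when the balls are identically distributed, and asked whether this assumption can be removed. We show that it can. We treat an outcome as an integer point of a flow polytope, and we prove that in any network with log-concave edge weights the flows entering a vertex are negatively associated. The proof rests on an inequality between four values of a Kostant partition function. The same inequality applies to mixed volumes of flow polytopes, and it proves the cross-product conjecture for triples on a boundary chain of a strongly planar poset.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Edges that enter the same vertex of a network share a fixed amount of flow, so one expects that a large flow on some of them makes a large flow on the others less likely. The rest of the network ties these edges together in many indirect ways, however, and it is not clear that the expectation is correct. We prove that it is. A network with three layers then answers a question of Kahn and Neiman \cite{KN}.

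Let $G$ be a directed graph and let $\ba$ assign an integer to each vertex. An integer \textbf{$\ba$-flow} is a function $f$ from the edges to $\Z$ whose outflow minus inflow at each vertex $i$ is $a_i$. For acyclic $G$ the nonnegative ones are the integer points of the \textbf{flow polytope} $\F_G(\ba)$, and their number is the \textbf{Kostant partition function} $K_G(\ba)$. More generally, we put a log-concave sequence $w_e$ on each edge $e$ and choose $f$ with probability proportional to $\prod_e w_e(f(e))$. We call the result a \textbf{random $\ba$-flow}. A uniformly chosen integer point of $\F_G(\ba)$ is an example.

A random vector is \textbf{negatively associated} \cite{JP} if $\Cov(F,H)\le 0$ whenever $F$ and $H$ are nondecreasing functions of disjoint sets of its coordinates. It is \textbf{conditionally negatively associated} if this remains true after the values of any set of coordinates are fixed; see \cite{Pem} for the role of this property.

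The standard example is that of \textbf{competing urns}. Here $m$ balls are dropped independently into $n$ urns, ball $i$ lands in urn $j$ with probability $p_{ij}$, and $B_j$ is the number of balls in urn $j$. Dubhashi and Ranjan \cite{DR} proved that $(B_1,\dots,B_n)$ is negatively associated. Conditioning on exact values of some $B_j$ is covered by the theory of stable polynomials \cite{BBL}. Conditioning on an urn being occupied is not, since already $(1+x)^3-1$ has nonreal zeros. Kahn and Neiman \cite{KN} proved that the indicators of the events $B_j\ge 1$, and more generally of the events $B_j\ge t_j$, are conditionally negatively associated provided that $p_{ij}$ does not depend on $i$. They asked whether the same holds for arbitrary $p_{ij}$. To our knowledge this has remained open, even for the correlation between two urns.

Our results are the following three theorems. Section \ref{sec:def} makes the notion of a random flow precise.

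\begin{thm}\label{thm:flow}
Let $f$ be a random $\ba$-flow on a directed graph with log-concave edge weights. If the distinct edges $e_1,\dots,e_r$ all enter the same vertex, or all leave the same vertex, then $(f(e_1),\dots,f(e_r))$ is negatively associated. This remains true after conditioning on any event of positive probability of the form $\{s_e\le f(e)\le t_e \text{ for all edges } e\}$.
\end{thm}

\begin{thm}\label{thm:urn}
For arbitrary probabilities $p_{ij}$, the vector $(B_1,\dots,B_n)$ is negatively associated conditionally on any event of positive probability of the form $\{s_j\le B_j\le t_j \text{ for all } j\}$. Consequently $(\phi_1(B_1),\dots,\phi_n(B_n))$ is conditionally negatively associated for all nondecreasing functions $\phi_1,\dots,\phi_n$.
\end{thm}

Taking threshold functions for the $\phi_j$ answers the question of Kahn and Neiman in full.

A finite poset $P$ is \textbf{strongly planar} if the Hasse diagram of $P\cup\{\hat 0,\hat 1\}$ can be drawn without crossings and with all edges going upward. For elements $x<y<z$ of $P$, let $F(k,\ell)$ count the linear extensions $L$ with $L(y)-L(x)=k$ and $L(z)-L(y)=\ell$.

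\begin{thm}\label{thm:cross}
Let $P$ be strongly planar, and let $x<y<z$ lie on the rightmost maximal chain of such a drawing. Then for all $k\le k'$ and $\ell\le \ell'$,
\[
F(k,\ell)\,F(k',\ell')\le F(k',\ell)\,F(k,\ell').
\]
\end{thm}

Brightwell, Felsner and Trotter \cite{BFT} conjectured this inequality for all posets when $k'=k+1$ and $\ell'=\ell+1$, and they proved it for $k=\ell=1$. Chan, Pak and Panova proved it for posets of width two \cite{CPP1} and obtained a weaker inequality for general posets \cite{CPP2}. Theorem \ref{thm:cross} allows any width; it applies, for instance, to three cells in the first row of a Young diagram. It does not settle the conjecture for general posets.

Our method takes from the work of Corteel, Kim and M\'esz\'aros \cite{CKM} on flow polytopes with Catalan volumes the idea of rewriting the quantity of interest in terms of Kostant partition functions. It also resembles the device in their main lemma: a family of flows is counted together with its mirror image, and part of the data is forgotten, so that the fibers become symmetric intervals. They obtain an identity in this way. We count pairs of flows and remember only their sum, so that the fibers become slices of symmetric boxes, and we obtain an inequality, Lemma \ref{lem:exchange}. Passing to the sum and difference of two copies is also a classical tool for correlation inequalities \cite{Gin}. The step from two edges to many edges is an argument of Feder and Mihail \cite{FM}, adapted to integer variables.

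When its four netflows are collinear, Lemma \ref{lem:exchange} is a log-concavity statement of the kind proposed by Barvinok \cite{Bar}. Root directions are treated in \cite{HMMS,KMS}, and log-concavity for totally unimodular polytopes is the subject of a recent preprint of Leake and Mohammadi Yekta \cite{LY}. We claim no priority for the collinear case or for its method of proof. Our theorems need the case of a parallelogram, which log-concavity alone does not give: a Gaussian density is log-concave whatever the signs of its correlations. For such inequalities the theory of Lorentzian polynomials \cite{BH} loses a factor of $2$.

The paper is organized as follows. Section \ref{sec:def} sets up notation. Theorems \ref{thm:flow}, \ref{thm:urn} and \ref{thm:cross} are proved in Sections \ref{sec:flow}, \ref{sec:urn} and \ref{sec:cross}, respectively. In Section \ref{sec:path} we show that one more unit of netflow changes a random flow only along a path.

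\section{Random flows and weighted Kostant partition functions}
\label{sec:def}

Throughout, $G$ is a finite loopless directed multigraph with vertex set $V$ and edge set $E$. Let $\be_i$, $i\in V$, be the standard basis of $\R^V$, and let $M$ be the matrix whose column for an edge from $i$ to $j$ is $\be_i-\be_j$. Thus an integer $\ba$-flow is a vector $f\in\Z^E$ with $Mf=\ba$. For $S\subseteq V$ we write $\ba(S)=\sum_{i\in S}a_i$. For $h\in\Z^E$ we write $h^+(S)$ and $h^-(S)$ for the sums of $h$ over the edges leaving $S$ and entering $S$. Then $(Mh)(S)=h^+(S)-h^-(S)$.

A function $w\colon\Z\to\R_{\ge0}$ is a \textbf{log-concave weight} if its support is a nonempty finite interval and $w(k)^2\ge w(k-1)w(k+1)$ for all $k$. Such a weight satisfies
\begin{equation}\label{eq:lc}
w(i+1)\,w(j-1)\le w(i)\,w(j)\qquad\text{for all } i\ge j.
\end{equation}
Given log-concave weights $w=(w_e)_{e\in E}$, the \textbf{weighted Kostant partition function} is
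\[
K_G^w(\ba)=\sum_{f\in\Z^E,\ Mf=\ba}\ \prod_{e\in E}w_e(f(e)).
\]
When $K_G^w(\ba)>0$, the random $\ba$-flow takes the value $f$ with probability $\prod_e w_e(f(e))/K_G^w(\ba)$.

If $G$ is acyclic and every $w_e$ is the indicator of $\{0,1,\dots,T\}$ with $T$ large, then $K_G^w$ agrees with $K_G$ on any prescribed finite set of netflows. Hence our inequalities also hold for $K_G$.

Two operations preserve the class of random flows. We may \textbf{reverse} an edge $e$, replacing $f(e)$ by $-f(e)$ and $w_e(k)$ by $w_e(-k)$. We may also condition on an event $s\le f(e)\le t$ of positive probability, which multiplies $w_e$ by the indicator of an interval.

We need Gale's criterion for the existence of a flow.

\begin{thm}\cite{Gale}, \cite[Chapter 11]{Sch}\label{thm:gale}
Let $h\in\Z_{\ge0}^E$ and $\bb\in\Z^V$. There is an integer $\bb$-flow $f$ with $0\le f\le h$ if and only if $\bb(V)=0$ and $\bb(S)\le h^+(S)$ for every $S\subseteq V$.
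\end{thm}

\section{Negative association at a vertex}
\label{sec:flow}

We deduce Theorem \ref{thm:flow} from two lemmas, which are proved in the two subsections below.

\begin{lem}\label{lem:exchange}
Let $\ba,\bb,\bc,\bd\in\Z^V$ satisfy $\ba+\bb=\bc+\bd$ and
\[
|\bc(S)-\bd(S)|\le|\ba(S)-\bb(S)|\qquad\text{for every } S\subseteq V.
\]
Then $K_G^w(\ba)\,K_G^w(\bb)\le K_G^w(\bc)\,K_G^w(\bd)$ for all log-concave weights $w$.
\end{lem}

In the next lemma $X_1,\dots,X_r$ are the coordinates on $\Z^r$.

\begin{lem}\label{lem:fm}
Let $\C$ be a family of finitely supported probability measures on $\Z^r$ with the following properties.
\begin{enumerate}
\item[(i)] Under each measure in $\C$, the sum $X_1+\dots+X_r$ is constant.
\item[(ii)] The family $\C$ is closed under conditioning on events $s\le X_i\le t$ of positive probability.
\item[(iii)] Under each measure in $\C$, the events $X_i\ge s$ and $X_j\ge t$ are nonpositively correlated for all $i\ne j$ and all $s,t$.
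\end{enumerate}
Then the following hold under each measure in $\C$.
\begin{enumerate}
\item[(a)] If $F$ is nondecreasing and does not depend on $X_j$, then $\E[F\mid X_j=t]$ is nonincreasing as $t$ runs over the values attained by $X_j$.
\item[(b)] The vector $(X_1,\dots,X_r)$ is negatively associated.
\end{enumerate}
\end{lem}

We will use Lemma \ref{lem:exchange} in the following form.

\begin{cor}\label{cor:par}
Let $i,j,v\in V$, let $s,t\ge0$ be integers, and put $\alpha=s(\be_i-\be_v)$ and $\beta=t(\be_j-\be_v)$. Then for every $\ba\in\Z^V$,
\[
K_G^w(\ba)\,K_G^w(\ba+\alpha+\beta)\le K_G^w(\ba+\alpha)\,K_G^w(\ba+\beta).
\]
\end{cor}

\begin{proof}
The numbers $\alpha(S)$ and $\beta(S)$ are both nonpositive if $v\in S$, and both nonnegative otherwise. So $|\alpha(S)-\beta(S)|\le|\alpha(S)+\beta(S)|$, and Lemma \ref{lem:exchange} applies.
\end{proof}

\begin{thmflow}
The flows on distinct edges that all enter, or all leave, one vertex are negatively associated, also after the flow on each edge of the graph is confined to an interval.
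\end{thmflow}

\begin{proof}
Let $\C_r$ be the family of laws of $(f(e_1),\dots,f(e_r))$, where $f$ is any random flow on any graph, and $e_1,\dots,e_r$ are all the edges at some vertex $v$ and all enter $v$. We check the hypotheses of Lemma \ref{lem:fm}. Property (i) is conservation of flow at $v$, and (ii) was noted in Section \ref{sec:def}.

For (iii), take two of the edges, say $e$ from $i$ to $v$ and $e'$ from $j$ to $v$, where possibly $i=j$. Let $H$ be obtained from $G$ by deleting $e$ and $e'$. Then
\[
\pi(s,t):=\Prob\big(f(e)=s,\ f(e')=t\big)
=\frac{w_e(s)\,w_{e'}(t)\,K_H^w\big(\ba-s(\be_i-\be_v)-t(\be_j-\be_v)\big)}{K_G^w(\ba)}.
\]
Corollary \ref{cor:par} for $H$ gives
\[
\pi(s,t)\,\pi(s',t')\le\pi(s,t')\,\pi(s',t)\qquad\text{for } s<s',\ t<t'.
\]
Let $A=\{f(e)\ge s_0\}$ and $B=\{f(e')\ge t_0\}$. Summing over $s<s_0\le s'$ and $t<t_0\le t'$, we get
\[
\Prob(A^c\cap B^c)\,\Prob(A\cap B)\le\Prob(A^c\cap B)\,\Prob(A\cap B^c).
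\]
This is equivalent to $\Prob(A\cap B)\le\Prob(A)\Prob(B)$, which is (iii). By Lemma \ref{lem:fm}, every measure in $\C_r$ is negatively associated.

Now let $v$ be any vertex, and reverse the edges leaving it. The flows on the entering edges, together with the negatives of the flows on the leaving edges, form a negatively associated vector. Negative association passes to subvectors and is preserved when all coordinates are negated. This proves the first assertion. The second follows because the conditioned flow is again a random flow with log-concave weights.
\end{proof}

For example, on a complete bipartite graph Theorem \ref{thm:flow} says that the entries in one row of a uniformly random contingency table are negatively associated. The margins are arbitrary, and arbitrary upper and lower bounds may be imposed on the entries. The hypothesis that the edges meet is needed: the two diagonal entries of a $2\times2$ table differ by a constant.

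\subsection{Proof of Lemma \ref{lem:exchange}}

We first treat symmetric boxes. For $h\in\Z_{\ge0}^E$ and $\bp\in\Z^V$, let $N_h(\bp)$ be the number of $x\in\Z^E$ such that
\[
Mx=\bp,\qquad |x|\le h,\qquad x\equiv h \pmod 2.
\]
Absolute values, inequalities and congruences between vectors are taken coordinatewise.

\begin{lem}\label{lem:square}
We have
\[
N_h(\bp)^2=\sum_{u}N_{h-|u|}(\bp),
\]
where the sum is over all $u\in\Z^E$ with $Mu=0$ and $|u|\le h$.
\end{lem}

\begin{proof}
Send a pair $(x,x')$ counted by the left side to $u=(x-x')/2$ and $y=(x+x')/2$. Both are integer vectors because $x\equiv x'\pmod 2$. Conversely, for integer vectors $u$ and $y$, the conditions on $x=y+u$ and $x'=y-u$ translate as follows. The equations $Mx=Mx'=\bp$ become $Mu=0$ and $My=\bp$. The bounds $|y\pm u|\le h$ become $|y|\le h-|u|$. The congruences become $y\equiv h-|u|\pmod 2$. So for each $u$ there are $N_{h-|u|}(\bp)$ choices of $y$.
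\end{proof}

The range of summation in Lemma \ref{lem:square} does not depend on $\bp$. For example, let $G$ consist of four parallel edges and let $h=(1,1,1,1)$. For $\bp=(0,0)$ and $\bp=(2,-2)$ the lemma reads
\[
6^2=6+12\cdot2+6\cdot1\qquad\text{and}\qquad 4^2=4+12\cdot1+6\cdot0.
\]
We can therefore compare two slices term by term. This is the main step of the proof.

\begin{lem}\label{lem:box}
Suppose that $\bp,\bq\in\Z^V$ satisfy $\bp\equiv\bq\pmod2$ and $|\bq(S)|\le|\bp(S)|$ for every $S\subseteq V$. Then $N_h(\bp)\le N_h(\bq)$ for all $h\in\Z_{\ge0}^E$.
\end{lem}

\begin{proof}
We fix $\bp$ and $\bq$ and use strong induction on $\sum_e h(e)$. We may assume that $N_h(\bp)\ge1$.

We claim that then $N_h(\bq)\ge1$. A vector counted by $N_h(\bp)$ shows that
\[
\bp\equiv Mh \pmod 2,\qquad |\bp(S)|\le h^+(S)+h^-(S)\quad\text{for all } S\subseteq V.
\]
By hypothesis the same statements hold for $\bq$. In particular $\bq(V)=0$. Hence $\bb=(\bq+Mh)/2$ is an integer vector with $\bb(V)=0$ and
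\[
\bb(S)=\tfrac12\big(\bq(S)+h^+(S)-h^-(S)\big)\le h^+(S).
\]
Theorem \ref{thm:gale} gives an integer $\bb$-flow $f$ with $0\le f\le h$, and $2f-h$ is counted by $N_h(\bq)$. This proves the claim.

Now separate the term $u=0$ in Lemma \ref{lem:square} and apply the induction hypothesis to the remaining terms, if there are any:
\[
N_h(\bp)^2-N_h(\bp)=\sum_{u\ne0}N_{h-|u|}(\bp)\le\sum_{u\ne0}N_{h-|u|}(\bq)=N_h(\bq)^2-N_h(\bq).
\]
Both $N_h(\bp)$ and $N_h(\bq)$ are at least $1$, and $t^2-t$ is strictly increasing for $t\ge1$. Hence $N_h(\bp)\le N_h(\bq)$.
\end{proof}

It remains to cut the weights into symmetric boxes.

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
The product $K_G^w(\ba)K_G^w(\bb)$ is a sum over pairs consisting of an $\ba$-flow $f$ and a $\bb$-flow $g$. Put $s=f+g$ and $x=f-g$. The pairs $(s,x)$ that arise are exactly those with $Ms=\ba+\bb$, $Mx=\ba-\bb$ and $x\equiv s\pmod2$. The weight of such a pair is $\prod_e W_{s,e}(x(e))$, where
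\[
W_{s,e}(k)=w_e\Big(\frac{s(e)+k}{2}\Big)\,w_e\Big(\frac{s(e)-k}{2}\Big),\qquad k\equiv s(e)\pmod2.
\]
The function $W_{s,e}$ is even and finitely supported. By \eqref{eq:lc} it is nonincreasing for $k\ge0$. Therefore
\[
W_{s,e}(k)=\sum_{\substack{\ell\ge|k|\\ \ell\equiv s(e)\ (\mathrm{mod}\ 2)}}\gamma_{s,e}(\ell),
\qquad \gamma_{s,e}(\ell)=W_{s,e}(\ell)-W_{s,e}(\ell+2)\ge0.
\]
Substituting and summing over $x$ first, we obtain
\[
K_G^w(\ba)K_G^w(\bb)=\sum_{s:\ Ms=\ba+\bb}\ \ \sum_{\substack{h\ge0\\ h\equiv s\ (\mathrm{mod}\ 2)}}\Big(\prod_{e}\gamma_{s,e}(h(e))\Big)N_h(\ba-\bb),
\]
with finitely many nonzero terms. Since $\ba+\bb=\bc+\bd$, the product $K_G^w(\bc)K_G^w(\bd)$ is the same sum with $N_h(\bc-\bd)$ in place of $N_h(\ba-\bb)$. Moreover $\ba-\bb\equiv\bc-\bd\pmod2$. Lemma \ref{lem:box} now compares the two sums term by term.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fm}}

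We follow the induction of Feder and Mihail \cite{FM}. For $\nu\in\C$, a \textbf{threshold} of $\nu$ in coordinate $k$ is the indicator of an event $X_k\ge s$, $s\in\Z$, that is not constant on the support of $\nu$. We index thresholds by the pairs $(k,s)$. On the support of $\nu$ their sum is $\sum_k(X_k-\min X_k)$, which is constant by (i). Hence, for every function $F$,
\begin{equation}\label{eq:sum}
\sum_{Z\text{ a threshold of }\nu}\Cov_\nu(F,Z)=0.
\end{equation}
Both parts are proved by induction on the size of the support of $\mu\in\C$.

\begin{proof}[Proof of (a)]
Let $t<t'$ be consecutive values attained by $X_j$. By (ii) we may condition on $t\le X_j\le t'$, and so we assume that $X_j$ takes no other values. Let $\nu$ and $\nu'$ be obtained from $\mu$ by conditioning on $X_j=t$ and on $X_j=t'$. We must show that $\E_\nu F\ge\E_{\nu'}F$. By (iii),
\begin{equation}\label{eq:dom}
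\nu(X_k\ge s)\ge\nu'(X_k\ge s)\qquad\text{for all } k\ne j \text{ and all } s.
\end{equation}

\textbf{Case 1:} $\nu'$ is concentrated at a point $x$. By \eqref{eq:dom}, we have $X_k\ge x_k$ for all $k\ne j$ on the support of $\nu$. Thus $\E_\nu F\ge F(x)=\E_{\nu'}F$.

\textbf{Case 2:} $\nu'$ is not concentrated at a point. Then $\nu'$ has thresholds, none of them in coordinate $j$. By \eqref{eq:sum} one of them, say $Z$, satisfies $\Cov_{\nu'}(F,Z)\ge0$. Put $A_z=\E_{\nu'}[F\mid Z=z]$ for $z=0,1$, so that $A_1\ge A_0$.

The measure $\mu$ conditioned on $Z=z$ lies in $\C$ and has smaller support than $\mu$. By induction, $\E_\nu[F\mid Z=z]\ge A_z$ whenever $\nu(Z=z)>0$. Using \eqref{eq:dom}, we conclude that
\[
\E_\nu F\ge A_0+(A_1-A_0)\,\nu(Z=1)\ge A_0+(A_1-A_0)\,\nu'(Z=1)=\E_{\nu'}F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Part (a) implies that a nondecreasing function has nonpositive covariance with every threshold in a coordinate on which it does not depend.

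Let $F$ and $H$ be nondecreasing functions of the coordinates in $I$ and outside $I$, respectively. If $\mu$ has no threshold in a coordinate from $I$, then $F$ is constant on the support and $\Cov(F,H)=0$. Otherwise, consider \eqref{eq:sum} for $\mu$. The terms from coordinates outside $I$ are nonpositive, so some threshold $Z$ in a coordinate from $I$ has $\Cov(F,Z)\ge0$. This threshold also has $\Cov(H,Z)\le0$. Since $Z$ takes two values, the law of total covariance reads
\[
\Cov(F,H)=\E\big[\Cov(F,H\mid Z)\big]+\frac{\Cov(F,Z)\Cov(H,Z)}{\Var Z}.
\]
The first term is nonpositive by (ii) and induction. The second is nonpositive by the choice of $Z$.
\end{proof}

\section{Competing urns}
\label{sec:urn}

To prove Theorem \ref{thm:urn} we realize the urn experiment as a random flow.

Let $U_{m,n}$ be the graph with a vertex $b_i$ for each ball, a vertex $u_j$ for each urn, and a sink $v$. Its edges are $(b_i,u_j)$ and $(u_j,v)$ for all $i$ and $j$. The netflow is $1$ at each $b_i$, $0$ at each $u_j$, and $-m$ at $v$. The weight of $(b_i,u_j)$ takes the value $1$ at $0$, the value $p_{ij}$ at $1$, and vanishes elsewhere. The weight of $(u_j,v)$ is the indicator of $\{0,\dots,m\}$. All these weights are log-concave.

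\begin{lem}\label{lem:urn}
Let $f$ be the random flow on $U_{m,n}$. The variables $f(b_i,u_j)$ are jointly distributed as the indicators that ball $i$ lands in urn $j$, and under this identification $f(u_j,v)=B_j$.
\end{lem}

\begin{proof}
In a flow of nonzero weight, each $b_i$ sends its unit to a single vertex $u_{\sigma(i)}$. Conservation at $u_j$ then forces $f(u_j,v)=|\sigma^{-1}(j)|$. Conversely, each map $\sigma$ from balls to urns defines such a flow. Its weight is $\prod_i p_{i\sigma(i)}$, which is the probability of the outcome $\sigma$.
\end{proof}

\begin{thmurn}
The vector $(B_1,\dots,B_n)$ is negatively associated after each $B_j$ is confined to an interval. The vector $(\phi_1(B_1),\dots,\phi_n(B_n))$ is conditionally negatively associated for all nondecreasing $\phi_j$.
\end{thmurn}

\begin{proof}
The first statement follows from Lemma \ref{lem:urn} and Theorem \ref{thm:flow} applied at the sink. For the second, fixing the value of $\phi_j(B_j)$ confines $B_j$ to an interval, and a nondecreasing function of some of the $\phi_j(B_j)$ is a nondecreasing function of the corresponding $B_j$.
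\end{proof}

Intervals cannot be replaced by arbitrary sets. Let ball $1$ choose uniformly between urns $1$ and $3$, and let ball $2$ choose uniformly between urns $2$ and $3$. Given $B_3\in\{0,2\}$, the variables $B_1$ and $B_2$ are equal and not constant.

Looking at a different vertex gives information about the balls.

\begin{cor}\label{cor:balls}
Let $J$ be a set of urns, and condition on an event $\{s_j\le B_j\le t_j\text{ for all } j\in J\}$ of positive probability. Let $A$ be the set of balls that land in $J$. Then the indicator vector of $A$ is negatively associated, and the law of $A$ given $|A|=k$ increases stochastically with $k$.
\end{cor}

\begin{proof}
We may assume that some urn lies outside $J$. Merging the urns outside $J$ into a single urn $u$ changes neither the conditioning nor $A$. The edges entering $u$ now carry the indicator vector of the complement of $A$, so the first claim follows from Theorem \ref{thm:flow}. After we reverse the edge $(u,v)$, it enters $u$ and carries $|A|-m$. The second claim is Lemma \ref{lem:fm}(a) for this edge and the family $\C_{m+1}$ from the proof of Theorem \ref{thm:flow}.
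\end{proof}

\section{Mixed volumes and linear extensions}
\label{sec:cross}

Kostant partition functions also compute volumes, so Corollary \ref{cor:par} has geometric consequences. Let $G$ have vertex set $[n+1]$ and $N$ edges, each directed toward its larger end. Suppose that every vertex $i\le n$ has outdegree $t_i+1\ge1$, and let $G'$ be the subgraph induced on $[n]$. For nonnegative integers $a_1,\dots,a_n$, the Lidskii formula of Baldoni and Vergne \cite[Theorem 38]{BV}, which is the starting point of \cite{CKM}, gives the normalized volume
\[
\vol\F_G\Big(a_1,\dots,a_n,-\sum_i a_i\Big)=\sum_{\bi}\binom{N-n}{i_1,\dots,i_n}V(\bi)\,a_1^{i_1}\cdots a_n^{i_n}.
\]
Here $\bi$ runs over the weak compositions of $N-n$ into $n$ parts, and $V(\bi)=K_{G'}(\bi-\bt)$. The numbers $V(\bi)$ are the normalized mixed volumes of the polytopes $\F_G(\be_j-\be_{n+1})$.

\begin{cor}\label{cor:mixed}
For every weak composition $\bi$ of $N-n-2$ into $n$ parts and all $j,k,l\in[n]$,
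\[
V(\bi+2\be_l)\,V(\bi+\be_j+\be_k)\le V(\bi+\be_j+\be_l)\,V(\bi+\be_k+\be_l).
\]
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:par} to $G'$ with $\ba=\bi+2\be_l-\bt$, $\alpha=\be_j-\be_l$ and $\beta=\be_k-\be_l$.
\end{proof}

For mixed volumes of arbitrary convex bodies this inequality requires a factor of $2$ on the right.

Theorem \ref{thm:cross} is an inequality of the same kind. Order polytopes of strongly planar posets are flow polytopes \cite{MMS}, and linear extensions with marked elements on the boundary are counted by Kostant partition functions \cite{LMS}. We give a direct proof of the version we need.

Fix an upward planar drawing of the Hasse diagram of $\hat P=P\cup\{\hat0,\hat1\}$. We use the following standard facts about such drawings \cite[Chapter 4]{DETT}. Each bounded face is enclosed by two saturated chains with common ends, its \textbf{left side} and its \textbf{right side}. The bounded faces can be numbered $1,\dots,r$ from left to right, in the following sense. There are maximal chains $C_0,\dots,C_r$, starting with the leftmost and ending with the rightmost, such that $C_j$ is obtained from $C_{j-1}$ by replacing the left side of face $j$ with its right side. The edges and interior vertices of this right side lie on no earlier chain, and every edge of the diagram lies on some $C_j$.

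Define an acyclic graph $G_P$ on $[r+1]$ with one edge for each edge $e$ of the diagram outside $C_0$. This edge starts at the face whose right side contains $e$. It ends at the face whose left side contains $e$, or at $r+1$ if $e$ lies on $C_r$. If the left side of face $j$ has $p_j$ edges, put $a_j=p_j-1$, and let $a_{r+1}=-\sum_{j\le r}a_j$.

\begin{lem}\label{lem:poset}
The linear extensions $L$ of $\hat P$ are in bijection with the nonnegative integer $\ba$-flows $g$ on $G_P$. If $g$ is extended by $0$ to the edges of $C_0$, then $L(u')-L(u)=g(e)+1$ for every edge $e=(u,u')$ of $C_r$.
\end{lem}

\begin{proof}
Let $P_j$ be the set of elements on $C_0,\dots,C_j$. Call a linear order of $P_j$ admissible if each of these chains is increasing in it. There is one admissible order of $P_0$, and the admissible orders of $P_r$ are the linear extensions of $\hat P$.

Given an admissible order of $P_j$ and an edge $e$ of $C_j$, let $g(e)$ be the number of elements of $P_j$ strictly between the ends of $e$. Then $g=0$ on $C_0$. The elements of $P_j\setminus P_{j-1}$ lie between the bottom and the top of face $j$. So for an edge common to $C_{j-1}$ and $C_j$, the value $g(e)$ is the same at both stages.

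Fix an admissible order of $P_{j-1}$. The number of elements strictly between the bottom and the top of face $j$ is
\[
q=p_j-1+\sum_{e\text{ on the left side of face }j}g(e).
\]
An admissible extension to $P_j$ is a shuffle of the interior vertices of the right side into these $q$ elements. Such shuffles correspond bijectively to the choices of nonnegative integers $g(e)$, for $e$ on the right side, with sum $q$. This is exactly the flow condition at vertex $j$ of $G_P$. Applying this for $j=1,\dots,r$ gives the bijection. The last assertion is the definition of $g$ at stage $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Suppose that $C_r$ has $k_0$ edges between $x$ and $y$, and $\ell_0$ edges between $y$ and $z$. Form a graph $H$ from $G_P$ by adding two vertices $v_1$ and $v_2$. Redirect the edges of $G_P$ that come from the first group so that they end at $v_1$, and those from the second group so that they end at $v_2$. Extend $\ba$ by $0$ at the new vertices. By Lemma \ref{lem:poset},
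\[
F(k,\ell)=K_H\big(\ba-(k-k_0)(\be_{v_1}-\be_{r+1})-(\ell-\ell_0)(\be_{v_2}-\be_{r+1})\big).
\]
Now apply Corollary \ref{cor:par} at the netflow belonging to $(k',\ell')$, with $\alpha=(k'-k)(\be_{v_1}-\be_{r+1})$ and $\beta=(\ell'-\ell)(\be_{v_2}-\be_{r+1})$.
\end{proof}

Lemma \ref{lem:poset} and Theorem \ref{thm:flow} also show that, in a uniformly random linear extension, the gaps between consecutive elements of $C_r$ are conditionally negatively associated.

\section{Adding a unit of flow}
\label{sec:path}

We close with a structural consequence of Section \ref{sec:flow}. Consider a path from $s$ to $t$ in the underlying undirected graph, with no repeated vertex. Its \textbf{unit flow} equals $1$ on the edges it traverses forward, $-1$ on the edges it traverses backward, and $0$ elsewhere.

\begin{thm}\label{thm:path}
Let $s\ne t$ be vertices such that $K_G^w(\ba)$ and $K_G^w(\ba+\be_s-\be_t)$ are positive. The random $\ba$-flow $f$ and the random $(\ba+\be_s-\be_t)$-flow $f'$ can be coupled so that $f'-f$ is always the unit flow of a path from $s$ to $t$.
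\end{thm}

\begin{proof}
We use induction on the number of vertices. After reversing edges we may assume that all edges at $s$ enter $s$. Let $X$ and $X'$ be the restrictions of $f$ and $f'$ to these edges.

Add an edge from $t$ to $s$ whose weight is the indicator of $\{0,1\}$, and take the random $\ba$-flow on the enlarged graph. Given that the new edge carries $0$, the flow on $G$ is distributed as $f$. Given that it carries $1$, the flow on $G$ is distributed as $f'$. By Lemma \ref{lem:fm}(a), $X$ stochastically dominates $X'$, so Strassen's theorem \cite{Str} gives a coupling with $X'\le X$. The coordinate sums of $X$ and $X'$ differ by $1$. Hence $X'-X$ equals $-1$ on a single edge, say from $s'$ to $s$, and vanishes on the others.

Given $X$ and $X'$, the remaining parts of $f$ and $f'$ must be random flows on $G-s$ whose netflows differ by $\be_{s'}-\be_t$. If $s'=t$, we take them equal. Otherwise we couple them by induction, so that they differ along a path from $s'$ to $t$ in $G-s$. In both cases $f'-f$ is the unit flow of a path from $s$ to $t$.
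\end{proof}

\end{document}
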